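\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Mallat--Zeitouni inequality]{The Mallat--Zeitouni inequality: weak correlations and arbitrary spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a centered Gaussian vector in $\R^n$. Mallat and Zeitouni conjectured that the expected sum of the $k$ largest squared coefficients of $Y$ in an orthonormal basis is maximal for the Karhunen--Lo\`eve basis. We prove this inequality, with constant one, against every basis whose correlation coefficients satisfy
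$$\max_i\sum_{j\neq i}|\rho_{ij}|\leq\eps_0.$$
Here $\eps_0>0$ is an absolute constant, and there is no restriction on $n$, on $k$, or on the eigenvalues of the covariance. We determine the cases of equality and extend the result to convex gains and concave losses. The conjecture for arbitrary correlations is not settled here.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y=(Y_1,\dots,Y_n)$ be a centered Gaussian vector whose covariance matrix $\Sigma$ has eigenvalues $\lambda_1,\dots,\lambda_n$. Let $g,g_1,g_2,\dots$ be independent standard normal variables and put $X=(\sqrt{\lambda_j}\,g_j)_{j=1}^n$. We regard $Y$ as the coefficient sequence of a Gaussian signal in some orthonormal basis. Then $X$ is the coefficient sequence of the same signal in its Karhunen--Lo\`eve basis. Write $y_1^*\geq\dots\geq y_n^*$ for the decreasing rearrangement of $(|y_i|)_{i=1}^n$. In 2000, Mallat and Zeitouni \cite{MZ} asked whether
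\begin{equation}\label{mz}
\E\sum_{j=1}^k(Y_j^*)^2\leq\E\sum_{j=1}^k(X_j^*)^2,\quad 1\leq k\leq n.
\end{equation}
Since $\E\sum_iY_i^2=\E\sum_iX_i^2$, this says that the Karhunen--Lo\`eve basis minimizes the mean square error of the best $k$-term approximation (see \cite[Chapter IX]{Mallat}).

Our aim is to prove \eqref{mz} in a neighbourhood of the Karhunen--Lo\`eve basis whose radius, measured by correlations, does not depend on any parameter of the problem. We first describe what is known.

The case $k=1$ is proved in \cite{MZ}. One first replaces $Y$ by a vector with independent coordinates and the same variances, using \v{S}id\'ak's inequality \cite{Sidak}. One then passes from the variances to the eigenvalues by the majorization theorem of Marshall and Proschan \cite{MP}. The second step works for every $k$. However, an example of van Handel with $n=3$ (see \cite{MZ,LT}) shows that independence is not in general extremal for sums of order statistics with given variances.

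Litvak and Tikhomirov \cite{LT} proved the estimate
$$\E\sum_{j>k}(X_j^*)^2\leq C\,\E\sum_{j>k}(Y_j^*)^2$$
with an absolute constant $C$. Recently, Gao, Ji and Liu \cite{GJL} obtained \eqref{mz} with an additional factor $1+O(k^{-1/2})$ on the right hand side. Both results hold for all bases. Both lose a factor even when $Y$ is arbitrarily close to $X$, and so they do not imply local optimality of the Karhunen--Lo\`eve basis. In a related direction, Zhao \cite{Zhao} showed that the moduli of a Gaussian vector with covariance $I+\theta A$ are positively upper orthant dependent for sufficiently small $\theta>0$, where $A$ is a fixed symmetric matrix with zero diagonal and nonzero off-diagonal entries.

Throughout, the coordinates of $Y$ have positive variances and $R=(\rho_{ij})$ is their correlation matrix. We measure their dependence by the operator norm
$$\kappa(Y):=\Big\|\big(|\rho_{ij}|\,1_{\{i\neq j\}}\big)_{i,j=1}^n\Big\|\leq\min\Big\{\max_i\sum_{j\neq i}|\rho_{ij}|,\ \Big(\sum_{i\neq j}\rho_{ij}^2\Big)^{1/2}\Big\}.$$
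For a finite sequence $z$ of nonnegative numbers, extended by zeros, $T_k(z)$ denotes the sum of its $k$ largest entries and $\tau_k(z)$ its $k$-th largest entry. We write $Y^2=(Y_i^2)_{i=1}^n$, and $(z,z')$ stands for the concatenation of two sequences. Our main result is the following.

\begin{theorem}\label{main}
There is an absolute constant $\eps_0>0$ with the following property. If $\kappa(Y)\leq\eps_0$, then for every $k\geq1$ and every finite sequence $c$ of nonnegative numbers,
\begin{equation}\label{main ineq}
\E\,T_k(Y^2,c)\leq\E\,T_k(X^2,c).
\end{equation}
The inequality is strict if $R\neq I$ and $k<n+{\rm Card}\{i:c_i>0\}$. In particular, \eqref{mz} holds, and for $k<n$ equality in \eqref{mz} occurs if and only if the coordinates of $Y$ are independent.
\end{theorem}

The quantity $\kappa(Y)$ does not change when the coordinates are rescaled. Thus the variances may lie on arbitrarily many scales, and the spectrum may have multiplicities or large gaps. The signs of the correlations are arbitrary.

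The auxiliary sequence $c$ is needed for an induction. It also gives the following extension, which covers the retained $p$-th powers for $p\geq2$ and the discarded $p$-th powers for $0<p\leq2$.

\begin{corollary}\label{cor}
Suppose that $\kappa(Y)\leq\eps_0$ and $1\leq k\leq n$. Let $\psi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\psi(0)=0$.
\begin{enumerate}[{\rm (1)}]
\item If $\psi$ is convex, then
$$\E\sum_{j\leq k}\psi\big((Y_j^*)^2\big)\leq\E\sum_{j\leq k}\psi\big((X_j^*)^2\big).$$
\item If $\psi$ is concave, then
$$\E\sum_{j>k}\psi\big((Y_j^*)^2\big)\geq\E\sum_{j>k}\psi\big((X_j^*)^2\big).$$
\end{enumerate}
\end{corollary}

We do not compare $Y$ with independent copies of its coordinates. Instead, we replace the coordinate of smallest variance by an independent Gaussian scale mixture whose mixing law is a spectral measure of $\Sigma$. This is the main step of the proof.

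\begin{theorem}\label{replacement}
Suppose that $n\geq2$, that $\kappa(Y)\leq\eps_0$, and that $Y_1$ has the smallest variance among the coordinates of $Y$. Let $L$ be distributed according to the spectral measure of $\Sigma$ at $e_1$, with $L$, $g$ and $Y$ independent. For $k\geq1$ and $c$ as above, put $\tau=\tau_k(Y_2^2,\dots,Y_n^2,c)$. Then
\begin{equation}\label{replacement ineq}
\E(Y_1^2-\tau)_+\leq\E(Lg^2-\tau)_+.
\end{equation}
The inequality is strict if $Y_1$ is not independent of $(Y_2,\dots,Y_n)$ and $\PP(\tau>0)>0$.
\end{theorem}

The spread of $L$ produces a gain of second order in the correlations, while the dependence between $Y_1$ and $\tau$ causes a loss of at most third order. The difficulty is that the gain tends to zero both for very small and for very large $\tau$. The loss must therefore be estimated conditionally on events of arbitrarily small probability.

One of our two estimates compares $Y$ with a ferromagnetic Gaussian vector by means of inequalities of Ginibre \cite{Ginibre} and of Karlin and Rinott \cite{KR80,KR81}. A related comparison, for gauge-twisted free fields, is due to Lupu \cite{Lupu}. The other estimate splits off an independent noise to obtain a strongly log-concave measure, as Bauerschmidt and Bodineau \cite{BB} do for spin systems. The last step of the induction is Hoeffding's comparison of sums of Bernoulli variables \cite{Hoeffding}.

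We stress that Theorem \ref{main} falls short of the full conjecture, since it gives no information when $\kappa(Y)>\eps_0$. The constant $\eps_0$ produced by the proof is very small, and we have not tried to optimize it.

Section \ref{prelim} fixes the notation and states the known inequalities that we use. Theorem \ref{replacement} is proved in Section \ref{sec replacement}. In Section \ref{sec main} we deduce Theorem \ref{main} and Corollary \ref{cor}.

\section{Preliminaries}\label{prelim}

We write $a\lesssim b$ or $b\gtrsim a$ if $a\leq Cb$ for an absolute constant $C$. The letter $C$ may denote different absolute constants in different places. The standard normal density is denoted by $\varphi$, the operator norm by $\|\cdot\|$, and the Euclidean norm by $\|\cdot\|_2$. For a vector or a matrix $M$, the symbol $|M|$ means the entrywise absolute value. Recall that $|M|\leq M'$ entrywise implies $\|M\|\leq\|M'\|$.

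\subsection{Sums of largest entries and spectral measures}

For a finite nonnegative sequence $z$, let $N(t,z)={\rm Card}\{i:z_i>t\}$. The function $T_k$ is convex, positively homogeneous and permutation invariant. It satisfies
\begin{equation}\label{add one}
T_k(y,z)=T_k(z)+(y-\tau_k(z))_+,\quad y\geq0,
\end{equation}
and
\begin{equation}\label{layer}
T_k(z)=\int_0^\infty\min\{k,N(t,z)\}\,dt.
\end{equation}
Moreover, $\tau_k(z)>t$ if and only if $N(t,z)\geq k$.

Let $v_1,\dots,v_n$ be an orthonormal basis with $\Sigma v_j=\lambda_jv_j$. The spectral measure of $\Sigma$ at a unit vector $u$ is $\sum_j\langle u,v_j\rangle^2\delta_{\lambda_j}$. A random variable $L$ with this law satisfies $\E f(L)=\langle f(\Sigma)u,u\rangle$.

For $t\geq0$ and $\lambda>0$, put
$$h_t(\lambda)=\E(\lambda g^2-t)_+,\qquad w(t)=\min\{1,t^{3/2}\}.$$
The function $h_t$ is increasing and convex, and
\begin{equation}\label{derivatives}
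h_t'(\lambda)=\E\,g^21_{\{\lambda g^2>t\}},\qquad h_t''(\lambda)=\frac{t^{3/2}}{\sqrt{2\pi}\,\lambda^{5/2}}\,e^{-t/(2\lambda)}.
\end{equation}
In particular, $0<h_t'\leq1$, and $h_t'(1)\geq\frac12$ for $t\leq1$.

\subsection{Correlation inequalities and log-concavity}

Direct differentiation gives
\begin{equation}\label{shift}
\PP(|g+u|\leq s)=\PP(|g|\leq s)-2\varphi(s)\int_0^{|u|}e^{-x^2/2}\sinh(sx)\,dx,\quad s\geq0,\ u\in\R.
\end{equation}
Thus the left hand side decreases with $|u|$.

For a real symmetric matrix $J$, let
$$\mathcal Z(J)=\sum_{\omega\in\{-1,1\}^n}\exp\Big(\sum_{i<j}J_{ij}\omega_i\omega_j\Big),$$
and let $\langle\cdot\rangle_J$ be the expectation for the corresponding Gibbs measure on $\{-1,1\}^n$. We need three known results. The first is Ginibre's inequality \cite{Ginibre}.

\begin{lemma}\label{ginibre}
For all $J$ and $i\neq j$, we have $|\langle\omega_i\omega_j\rangle_J|\leq\langle\omega_i\omega_j\rangle_{|J|}$.
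\end{lemma}

The next lemma holds because the density of $|V|$ is multivariate totally positive of order two \cite{KR81}, and such densities are associated \cite{KR80}.

\begin{lemma}\label{association}
Let $V$ be a nondegenerate centered Gaussian vector whose inverse covariance matrix has nonpositive off-diagonal entries. If $f_1$ and $f_2$ are bounded Borel functions on $[0,\infty)^n$, with $f_1$ nondecreasing and $f_2$ nonincreasing in each coordinate, then
$$\E f_1(|V|)f_2(|V|)\leq\E f_1(|V|)\,\E f_2(|V|).$$
\end{lemma}

The two parts of the last lemma follow, respectively, from the variance inequality of Brascamp and Lieb \cite{BL} and from Pr\'ekopa's theorem on marginals \cite{Prekopa}.

\begin{lemma}\label{logconcave}
Let $W$ have density $e^{-U}$, where $U$ is smooth and $\nabla^2U\geq\theta^{-1}I$ for some $\theta>0$.
\begin{enumerate}[{\rm (1)}]
\item For every smooth $F$ with $\E F(W)^2<\infty$, we have ${\rm Var}\,F(W)\leq\theta\,\E\|\nabla F(W)\|_2^2$.
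\item The density of each coordinate $W_j$ is the product of $e^{-x^2/(2\theta)}$ and a log-concave function.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{replacement}}\label{sec replacement}

Lemma \ref{gain} bounds the right hand side of \eqref{replacement ineq} from below. We then give two upper bounds for the left hand side. The first, Lemma \ref{first estimate}, is used when $\tau$ is not typically small. The second, Lemma \ref{second estimate}, is used in the opposite case. Lemma \ref{doubling} provides the regularity of the law of $\tau$ that allows us to combine them.

Throughout this section $\kappa(Y)\leq\eps$, where $\eps\in(0,\frac1{10}]$ is a sufficiently small absolute constant. No implied constant depends on $\eps$. By homogeneity, we may assume that ${\rm Var}\,Y_1=1$. Then
$$Y_j=\sigma_jV_j,\qquad 1=\sigma_1\leq\sigma_j,$$
where $V$ has covariance $R$. Put
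$$A=R^{-1},\qquad r=A_{11}-1,\qquad S(t)=\PP(\tau>t).$$
The Neumann series gives $|A-I|\leq\sum_{m\geq1}|R-I|^m$ entrywise. Hence
\begin{equation}\label{precision}
\big\|\,|A-I|\,\big\|\leq2\eps,\qquad 0\leq r\leq2\eps.
\end{equation}
The conditional variance of $Y_1$ given $(Y_2,\dots,Y_n)$ is $d:=1/(1+r)$. So $r=0$ exactly when $Y_1$ is independent of the other coordinates. Since $\Sigma\geq(1-\eps)\,{\rm diag}(\sigma_j^2)\geq\frac12I$ and $(\Sigma^{-1})_{11}=A_{11}$, we have
\begin{equation}\label{L moments}
L\geq\frac12,\qquad\E L=1,\qquad\E L^{-1}=1+r.
\end{equation}

\begin{lemma}\label{gain}
There is an absolute constant $c_0\in(0,1]$ such that
$$\E\,h_t(L)\geq h_t\big(1+c_0w(t)r\big),\quad t\geq0.$$
\end{lemma}
\begin{proof}
Let $\mu\in[1,2]$ and $\lambda\geq\frac12$. Consider the interval that starts at $\mu$, points towards $\lambda$, and has length $\min\{\frac12|\lambda-\mu|,(1+t)^{-1}\}$. Every $x$ in this interval satisfies
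$$\frac12\leq x\leq3,\qquad\frac1x-\frac1\mu\leq\frac2{1+t},\qquad|\lambda-x|\geq\frac12|\lambda-\mu|.$$
By \eqref{derivatives}, $h_t''(x)\gtrsim h_t''(\mu)$ there. Using Taylor's formula and the bound $|\lambda-\mu|\leq4\lambda$, we obtain
\begin{align*}
h_t(\lambda)-h_t(\mu)-h_t'(\mu)(\lambda-\mu)&\gtrsim h_t''(\mu)\,|\lambda-\mu|\min\Big\{|\lambda-\mu|,\frac1{1+t}\Big\}\\
&\gtrsim\frac{h_t''(\mu)}{1+t}\cdot\frac{(\lambda-\mu)^2}{\lambda}.
\end{align*}
Furthermore, $h_t'(\mu)\lesssim(1+\sqrt t)e^{-t/(2\mu)}$, so that $h_t''(\mu)/(1+t)\gtrsim w(t)h_t'(\mu)$. Thus, for some absolute $c_0\in(0,1]$,
$$h_t(\lambda)\geq h_t(\mu)+h_t'(\mu)\Big(\lambda-\mu+c_0w(t)\frac{(\lambda-\mu)^2}{\lambda}\Big).$$
By \eqref{L moments},
$$\E\frac{(L-\mu)^2}{L}=(\mu-1)^2+\mu^2r\geq r.$$
Now take $\lambda=L$ and $\mu=1+c_0w(t)r$, and pass to expectations.
\end{proof}

Let $A^\flat$ be the matrix with entries $A^\flat_{ii}=A_{ii}$ and $A^\flat_{ij}=-|A_{ij}|$ for $i\neq j$. By \eqref{precision}, $\|A^\flat-I\|\leq2\eps$, so $A^\flat$ is positive definite. Let $V^\flat$ be a centered Gaussian vector with covariance $(A^\flat)^{-1}$.

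\begin{lemma}\label{domination}
Let $D\subset[0,\infty)^n$ be a Borel set whose indicator is nonincreasing in each coordinate. For every $s\geq0$,
$$\PP\big(|V_1|>s,\ |V|\in D\big)\leq\PP\big(|V_1^\flat|>s\big)\,\PP\big(|V|\in D\big).$$
\end{lemma}
\begin{proof}
For $x\in[0,\infty)^n$, put $J_{ij}(x)=-A_{ij}x_ix_j$. Summing the Gaussian densities over all signs, we see that the density of $|V|$ with respect to the law of $|V^\flat|$ is
$$q(x)={\rm const}\cdot\frac{\mathcal Z(J(x))}{\mathcal Z(|J(x)|)}.$$
By Lemma \ref{ginibre},
$$\frac{\partial\log q}{\partial x_i}=\sum_{j\neq i}x_j\Big(-A_{ij}\langle\omega_i\omega_j\rangle_{J(x)}-|A_{ij}|\langle\omega_i\omega_j\rangle_{|J(x)|}\Big)\leq0.$$
Hence $q1_D$ is bounded and nonincreasing in each coordinate. Apply Lemma \ref{association} to $V^\flat$, with $f_1=1_{\{x_1>s\}}$ and $f_2=q1_D$.
\end{proof}

The variances of $V_1$ and $V_1^\flat$ differ only at third order. This gives our first estimate.

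\begin{lemma}\label{first estimate}
We have $\E(Y_1^2-\tau)_+\leq\E\,h_\tau(1+6\eps r)$.
\end{lemma}
\begin{proof}
Let $b=(A_{1j})_{j\geq2}$. Let $A_0$ and $A_0^\flat$ be obtained from $A$ and $A^\flat$ by deleting the first row and column. The Schur complement formula gives
$$1=\frac1{{\rm Var}\,V_1}=1+r-\langle A_0^{-1}b,b\rangle.$$
So $\|b\|_2^2\leq(1+2\eps)r$, by \eqref{precision}. Similarly,
$$\frac1{{\rm Var}\,V_1^\flat}=1+r-\big\langle(A_0^\flat)^{-1}|b|,|b|\big\rangle\geq1+r-\frac{1+2\eps}{1-2\eps}\,r\geq1-5\eps r.$$
Since $5\eps r\leq\frac1{10}$, it follows that ${\rm Var}\,V_1^\flat\leq1+6\eps r$.

The indicator of $\{\tau\leq t\}$ is a nonincreasing function of $|V|$. By Lemma \ref{domination},
\begin{align*}
\E(Y_1^2-\tau)_+&=\int_0^\infty\PP(Y_1^2>t,\ \tau\leq t)\,dt\\
&\leq\int_0^\infty\PP\big((1+6\eps r)g^2>t\big)\,\PP(\tau\leq t)\,dt=\E\,h_\tau(1+6\eps r).\qedhere
\end{align*}
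\end{proof}

Lemma \ref{first estimate} loses a term of order $\eps r$ even when $\tau$ is very small, whereas the gain in Lemma \ref{gain} is then only of order $\tau^{3/2}r$. To treat this case we study the law of $V'=(V_2,\dots,V_n)$ given which coordinates exceed a bounded level.

Fix numbers $s_2,\dots,s_n\in(0,4]$. A \emph{pattern on} $K\subset\{2,\dots,n\}$ is an event
$$E=\bigcap_{j\in K}\{V_j\in I_j\},$$
where each $I_j$ is either $[-s_j,s_j]$ or its complement. A pattern is \emph{full} if $K=\{2,\dots,n\}$.

\begin{lemma}\label{patterns}
Let $E$ be a pattern on $K$.
\begin{enumerate}[{\rm (1)}]
\item For $j\in\{2,\dots,n\}\setminus K$ and $s\geq0$,
$$\PP\big(|g|>\sqrt2\,s\big)\leq\PP\big(|V_j|>s\mid E\big)\leq\PP\big(\sqrt2\,|g|>s\big).$$
\item If $E$ is full, then for every $\eta=(\eta_j)_{j=2}^n$,
$$\E\big[\langle\eta,V'\rangle^2\mid E\big]\geq\sum_{j=2}^n\eta_j^2\big(\E[V_j^2\mid E]-C\eps\big),\qquad\E\big[\langle\eta,V'\rangle^4\mid E\big]\lesssim\|\eta\|_2^4.$$
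\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Step 1:} Put $a^2=1-2\eps$. Write $V'=aZ+W$, where $Z$ is a standard Gaussian vector and $W$ is an independent centered Gaussian vector. The covariance of $W$ lies between $\eps I$ and $3\eps I$.

For $j\in K$ and $x\in\R$, let $f_j(x)=\PP(ag+x\in I_j)$. Let $m_j(x)$ and $\gamma_j(x)$ be the mean and the variance of $ag+x$ conditioned to lie in $I_j$. Then $f_j$ is even, $m_j$ is odd, and
\begin{equation}\label{tilt}
m_j'=\frac{\gamma_j}{a^2},\qquad(\log f_j)''=\frac{\gamma_j}{a^4}-\frac1{a^2}.
\end{equation}

The second and fourth central moments of these conditional laws are bounded by an absolute constant, uniformly in $x$. This is clear if $I_j=[-s_j,s_j]$. In the other case, \eqref{shift} gives $f_j(x)\geq\PP(a|g|>4)\gtrsim1$, so the conditional fourth moment of $ag$ is bounded.

Given $E$, the density of $W$ is proportional to its original density times $\prod_{j\in K}f_j(x_j)$. By \eqref{tilt}, it has the form $e^{-U}$ with $U$ even and
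$$\nabla^2U\geq\Big(\frac1{3\eps}-C\Big)I\geq\frac1{4\eps}I,$$
provided that $\eps$ is small enough. So Lemma \ref{logconcave} applies with $\theta=4\eps$.

{\bf Step 2:} Let $j\notin K$. Given $E$, the variable $Z_j$ is standard normal and independent of $W$. By \eqref{shift},
$$\PP(|V_j|>s\mid E)\geq\PP(a|g|>s)\geq\PP(|g|>\sqrt2\,s).$$
By Lemma \ref{logconcave} (2), the conditional density of $W_j$ is $e^{-x^2/(8\eps)}$ times an even log-concave function, and the latter is nonincreasing in $|x|$. Hence, given $E$, the variable $|W_j|$ is stochastically dominated by $2\sqrt\eps\,|g|$. Using \eqref{shift} again, we get
$$\PP(|V_j|>s\mid E)\leq\PP\big(\sqrt{a^2+4\eps}\,|g|>s\big)\leq\PP(\sqrt2\,|g|>s).$$
This proves (1).

{\bf Step 3:} Let $E$ be full. In this step all expectations are conditional on $E$. If $F$ is smooth, odd and $\ell$-Lipschitz, then $\E F(W)=0$. Applying Lemma \ref{logconcave} (1) to $F$ and to $F^2$, we obtain
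\begin{equation}\label{odd}
\E F(W)^2\leq4\eps\ell^2,\qquad\E F(W)^4\lesssim\eps^2\ell^4.
\end{equation}
Write
$$\langle\eta,V'\rangle=\sum_j\eta_j\big(V_j-m_j(W_j)\big)+\sum_j\eta_jm_j(W_j).$$
Given $W$, the terms of the first sum are independent and centered, and the second sum is constant. Therefore
$$\E\langle\eta,V'\rangle^2\geq\sum_j\eta_j^2\,\E\gamma_j(W_j)=\sum_j\eta_j^2\big(\E V_j^2-\E m_j(W_j)^2\big).$$
By \eqref{tilt} and \eqref{odd}, $\E m_j(W_j)^2\lesssim\eps$. This gives the first inequality in (2).

By Step 1, the first sum has fourth moment at most $C\|\eta\|_2^4$. The second sum is an odd $C\|\eta\|_2$-Lipschitz function of $W$, so \eqref{odd} gives the same bound for it. This completes the proof.
\end{proof}

In the next two lemmas we use that $Y_1$ has the smallest variance. This keeps the levels $\sqrt t/\sigma_j$ bounded when $t$ is bounded.

\begin{lemma}\label{doubling}
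For $0<t\leq1$, we have $S(16t)\leq S(t)^2$.
\end{lemma}
\begin{proof}
Put $s_j=\sqrt t/\sigma_j\leq1$ and $p_j=\PP(|g|>\sqrt2\,s_j)$. Consider the increasing set
$$\mathcal A=\Big\{\omega\in\{0,1\}^{\{2,\dots,n\}}:\ \sum_j\omega_j\geq k-N(t,c)\Big\}.$$
Let $\pi_p$ denote the product of the Bernoulli measures with parameters $p_j$, and define $\pi_{p^2}$ similarly.

The event $\{\tau>t\}$ says that $(1_{\{|V_j|>s_j\}})_j\in\mathcal A$. By Lemma \ref{patterns} (1), each of these indicators equals $1$ with conditional probability at least $p_j$, given the preceding ones. A sequential coupling therefore gives $S(t)\geq\pi_p(\mathcal A)$.

Since $N(16t,c)\leq N(t,c)$, the event $\{\tau>16t\}$ implies that $(1_{\{|V_j|>4s_j\}})_j\in\mathcal A$. By Lemma \ref{patterns} (1), applied with the levels $4s_j\leq4$, the corresponding conditional probabilities are at most
$$\PP\big(|g|>2\sqrt2\,s_j\big)\leq p_j^2.$$
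Here we used that $x\mapsto\PP(|g|>x)$ is log-concave on $[0,\infty)$ and equals $1$ at $0$. Hence $S(16t)\leq\pi_{p^2}(\mathcal A)$.

Finally, the coordinatewise minimum of two independent samples from $\pi_p$ has law $\pi_{p^2}$, and it lies in $\mathcal A$ only if both samples do. Thus $\pi_{p^2}(\mathcal A)\leq\pi_p(\mathcal A)^2$.
\end{proof}

\begin{lemma}\label{second estimate}
There is an absolute constant $C_1$ such that
$$\E(Y_1^2-\tau)_+\leq\E\,h_\tau(1)+C_1\eps r\,\E\,w(\tau)+rS(1).$$
\end{lemma}
\begin{proof}
Write $Y_1=\sqrt d\,(g+u)$, where $g$ is independent of $V'$ and $u=\langle\eta,V'\rangle$. Then $\E u^2=(1-d)/d=r$, so that
\begin{equation}\label{eta}
\frac r{1+\eps}\leq\|\eta\|_2^2\leq\frac r{1-\eps}.
\end{equation}
Since $(y-\tau)_+=y-\min\{y,\tau\}$ and $\E Y_1^2=\E g^2$, we have
\begin{equation}\label{covariance}
\E(Y_1^2-\tau)_+-\E\,h_\tau(1)=\int_0^\infty\Gamma(t)\,dt,
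\end{equation}
where
$$\Gamma(t)=\PP(Y_1^2\leq t,\ \tau>t)-\PP(g^2\leq t)S(t).$$

{\bf Step 1:} By \eqref{shift}, $\PP(Y_1^2\leq t\mid V')\leq\PP(dg^2\leq t)$. Hence
\begin{equation}\label{large levels}
\int_1^\infty\Gamma(t)\,dt\leq S(1)\int_0^\infty\big(\PP(dg^2\leq t)-\PP(g^2\leq t)\big)\,dt=(1-d)S(1)\leq rS(1).
\end{equation}

{\bf Step 2:} Let $0<t\leq1$ and $S(t)>0$. We claim that
\begin{equation}\label{u moments}
\E[u^2\mid\tau>t]\geq(1-C\eps)r,\qquad\E[u^4\mid\tau>t]\lesssim\eps r.
\end{equation}
The event $\{\tau>t\}$ is a disjoint union of full patterns with levels $s_j=\sqrt t/\sigma_j$. So both inequalities of Lemma \ref{patterns} (2) hold with this event in place of $E$.

Given the other coordinates of $V'$, the indicator of $\{\tau>t\}$ is a nondecreasing function of $V_j^2$. It is therefore nonnegatively correlated with $V_j^2$. The conditional variance of $V_j$ given these coordinates is at least the smallest eigenvalue of the covariance of $V'$, which is at least $1-\eps$. Thus
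$$\E[V_j^2\mid\tau>t]\geq1-\eps.$$
Together with \eqref{eta} and $r\leq2\eps$, this proves \eqref{u moments}.

{\bf Step 3:} For $t$ as in Step 2, put $s=\sqrt{t/d}\leq2$. By \eqref{shift} and the inequality $\sinh(sx)\geq sx$,
$$\PP(Y_1^2\leq t\mid V')\leq\PP(|g|\leq s)-2s\varphi(s)\big(1-e^{-u^2/2}\big)\leq\PP(|g|\leq s)-s\varphi(s)\Big(u^2-\frac{u^4}4\Big).$$
Using \eqref{u moments}, we obtain
$$\PP(Y_1^2\leq t\mid\tau>t)\leq\PP(|g|\leq s)-(1-C\eps)\,rs\varphi(s).$$
On the other hand, $1-\sqrt d\leq r/2$ and $\varphi(s\sqrt d)\leq e^{2r}\varphi(s)$. Hence
$$\PP(g^2\leq t)\geq\PP(|g|\leq s)-2s(1-\sqrt d)\varphi(s\sqrt d)\geq\PP(|g|\leq s)-(1+C\eps)\,rs\varphi(s).$$
Subtracting, we get $\Gamma(t)\leq C\eps r\sqrt t\,S(t)$. This also holds when $S(t)=0$. Since
$$\int_0^1\sqrt t\,S(t)\,dt=\frac23\,\E\,w(\tau),$$
the assertion follows from \eqref{covariance} and \eqref{large levels}.
\end{proof}

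We can now compare the gain with the loss.

\begin{proof}[Proof of Theorem \ref{replacement}]
Let $c_0$ be as in Lemma \ref{gain}. Fix an integer $m\geq1$ such that
$$64^{-m}\big(2^{2^m-1}-1\big)\geq\frac8{c_0},$$
and put $t_0=16^{-m}$. Choose $\eps_0=\eps$ so small that the preceding lemmas hold and
$$16C_1\eps\leq c_0,\qquad36\eps\leq c_0t_0^{3/2}.$$
All these numbers are absolute constants. Set
$$\Delta=\E(Lg^2-\tau)_+-\E(Y_1^2-\tau)_+=\E\,h_\tau(L)-\E(Y_1^2-\tau)_+.$$
If $r=0$, then $L=1$ and $\Delta=0$. Assume that $r>0$.

{\bf Case 1: $S(t_0)\leq\frac12$.} Put $Q=\E\,w(\tau)1_{\{\tau\leq1\}}$. Applying Lemma \ref{doubling} $m$ times, we have
$$S(1)\leq S(t_0)^{2^m}\leq2^{1-2^m}S(t_0).$$
Consequently,
$$Q\geq t_0^{3/2}\big(S(t_0)-S(1)\big)\geq64^{-m}\big(2^{2^m-1}-1\big)S(1)\geq\frac8{c_0}S(1).$$
In particular, $\E\,w(\tau)=Q+S(1)\leq2Q$. By Lemma \ref{second estimate},
$$\E(Y_1^2-\tau)_+-\E\,h_\tau(1)\leq\Big(2C_1\eps+\frac{c_0}8\Big)rQ\leq\frac{c_0}4\,rQ.$$
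By Lemma \ref{gain} and the convexity of $h_t$,
$$\E\,h_\tau(L)-\E\,h_\tau(1)\geq c_0r\,\E\,w(\tau)h_\tau'(1)\geq\frac{c_0}2\,rQ.$$
Thus $\Delta\geq c_0rQ/4\geq0$. If $Q=0$, then $S(1)=0$, and so $\tau=0$ almost surely. Hence $\Delta>0$ whenever $\PP(\tau>0)>0$.

{\bf Case 2: $S(t_0)>\frac12$.} Put $x=6\eps r$ and $\beta=\PP(\tau\leq t_0)$. By Lemma \ref{first estimate}, $\Delta\geq\E\,G(\tau)$, where
$$G(t)=\E\,h_t(L)-h_t(1+x).$$
For $t>t_0$, we have $c_0w(t)r\geq6x$. So Lemma \ref{gain} gives
$$G(t)\geq h_t(1+6x)-h_t(1+x)\geq5x\,h_t'(1)>0,\quad t>t_0.$$
In particular, $G(t)\geq5x/2$ for $t_0<t\leq16t_0$, because $16t_0\leq1$. For $t\leq t_0$, we have
$$G(t)\geq h_t(1)-h_t(1+x)\geq-x.$$
Finally, by Lemma \ref{doubling},
$$\PP(t_0<\tau\leq16t_0)\geq S(t_0)-S(t_0)^2\geq\frac\beta2.$$
Therefore $\Delta\geq\frac54x\beta-x\beta$, which is positive if $\beta>0$. If $\beta=0$, then $G(\tau)>0$ almost surely, and again $\Delta>0$.
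\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{sec main}

It remains to pass from spectral mixtures to the vector $X$. The spectral measures at the vectors of an orthonormal basis form a doubly stochastic matrix, so this can be done one level at a time by Hoeffding's argument \cite{Hoeffding}. We include the short proof.

\begin{lemma}\label{mixtures}
Let $u_1,\dots,u_n$ be an orthonormal basis of $\R^n$. Let $L_i$ be distributed according to the spectral measure of $\Sigma$ at $u_i$, and suppose that $L_1,\dots,L_n,g_1,\dots,g_n$ are independent. Then, for all $k$ and $c$,
$$\E\,T_k\big((L_ig_i^2)_{i=1}^n,c\big)\leq\E\,T_k(X^2,c).$$
\end{lemma}
\begin{proof}
Fix $t>0$ and put $\phi(j)=\min\{k,j+N(t,c)\}$. For $p\in[0,1]^n$, let
$$B(p)=\E\,\phi(\xi_1+\dots+\xi_n),$$
where the $\xi_i$ are independent Bernoulli variables with means $p_i$. If $p_1+p_2$ and $p_3,\dots,p_n$ are fixed, then
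$$B(p)={\rm const}+p_1p_2\,\E\big(\phi(M+2)-2\phi(M+1)+\phi(M)\big),\qquad M=\xi_3+\dots+\xi_n.$$
The last expectation is nonpositive, since $\phi$ is concave. Thus the symmetric function $B$ does not increase when two coordinates move towards each other with their sum fixed. In other words, $B$ is Schur convex, and $B(Pp)\leq B(p)$ for every doubly stochastic matrix $P$.

Take $p_j=\PP(\lambda_jg^2>t)$ and $P_{ij}=\langle u_i,v_j\rangle^2$. Then $P$ is doubly stochastic and $(Pp)_i=\PP(L_ig_i^2>t)$. Integrating the inequality $B(Pp)\leq B(p)$ over $t$ and using \eqref{layer}, we obtain the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps_0$ be the constant chosen in the proof of Theorem \ref{replacement}. We argue by induction on $n$, for all $k$ and $c$ simultaneously. The case $n=1$ is trivial.

Let $n\geq2$. Permuting the coordinates, we may assume that $Y_1$ has the smallest variance. Put $Y'=(Y_2,\dots,Y_n)$. Passing to a principal submatrix does not increase the operator norm, so $\kappa(Y')\leq\eps_0$.

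Let $\mu_2,\dots,\mu_n$ be the eigenvalues of the covariance of $Y'$. Let $u_2,\dots,u_n$ be corresponding orthonormal eigenvectors, regarded as vectors in $e_1^\perp\subset\R^n$, and put $u_1=e_1$. Take $L_i$ and $g_i$ as in Lemma \ref{mixtures}, independent of $Y$. Note that $\E L_i=\langle\Sigma u_i,u_i\rangle=\mu_i$ for $i\geq2$. Then
\begin{align*}
\E\,T_k(Y^2,c)&\leq\E\,T_k\big(L_1g_1^2,(Y')^2,c\big)\\
&\leq\E\,T_k\big(L_1g_1^2,(\mu_ig_i^2)_{i=2}^n,c\big)\\
&\leq\E\,T_k\big((L_ig_i^2)_{i=1}^n,c\big)\\
&\leq\E\,T_k(X^2,c).
\end{align*}
The first inequality follows from \eqref{add one} and Theorem \ref{replacement}. The second is the induction hypothesis, applied conditionally on $L_1g_1^2$ with the auxiliary sequence $(L_1g_1^2,c)$. The third is Jensen's inequality in $L_2,\dots,L_n$, and the fourth is Lemma \ref{mixtures}. This proves \eqref{main ineq}.

Suppose now that $R\neq I$ and $k<n+{\rm Card}\{i:c_i>0\}$. Then $\tau_k((Y')^2,c)>0$ almost surely. If $Y_1$ is not independent of $Y'$, the first inequality above is strict by Theorem \ref{replacement}. Otherwise, the correlation matrix of $Y'$ is not the identity. Since $L_1g_1^2>0$ almost surely, the second inequality is then strict by the induction hypothesis. Finally, if $R=I$, then $Y$ has the law of a permutation of $X$, and equality holds.
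\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $t^{(l)}$ denote the sequence consisting of $l$ copies of $t$.

If $\psi$ is convex, then $\psi(x)=\int_{[0,\infty)}(x-t)_+\,d\nu(t)$ for a positive measure $\nu$. For $y\in\R^n$, we have
$$\sum_{j\leq k}\big((y_j^*)^2-t\big)_+=T_k\big(y^2,t^{(k)}\big)-kt.$$
So (1) follows from Theorem \ref{main} and Tonelli's theorem.

If $\psi$ is concave, then $\psi(x)=\alpha x+\int_{(0,\infty)}\min\{x,t\}\,d\nu(t)$ for some $\alpha\geq0$ and a positive measure $\nu$. We have
$$\sum_{j>k}(y_j^*)^2=\|y\|_2^2-T_k(y^2)$$
and
$$\sum_{j>k}\min\big\{(y_j^*)^2,t\big\}=\|y\|_2^2+(n-k)t-T_n\big(y^2,t^{(n-k)}\big).$$
Since $\E\|Y\|_2^2=\E\|X\|_2^2$, assertion (2) follows in the same way.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} R. Bauerschmidt and T. Bodineau, \emph{A very simple proof of the LSI for high temperature spin systems}, J. Funct. Anal. 276 (2019), 2582--2588.

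\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{GJL} M. Gao, Z. Ji and C. Liu, \emph{A correlation-gap bound for nonlinear Gaussian PCA}, arXiv:2607.15035 (2026).

\bibitem{Ginibre} J. Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math. Phys. 16 (1970), 310--328.

\bibitem{Hoeffding} W. Hoeffding, \emph{On the distribution of the number of successes in independent trials}, Ann. Math. Statist. 27 (1956), 713--721.

\bibitem{KR80} S. Karlin and Y. Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions}, J. Multivariate Anal. 10 (1980), 467--498.

\bibitem{KR81} S. Karlin and Y. Rinott, \emph{Total positivity properties of absolute value multinormal variables with applications to confidence interval estimates and related probabilistic inequalities}, Ann. Statist. 9 (1981), 1035--1049.

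\bibitem{LT} A. E. Litvak and K. Tikhomirov, \emph{Order statistics of vectors with dependent coordinates, and the Karhunen--Lo\`eve basis}, Ann. Appl. Probab. 28 (2018), 2083--2104.

\bibitem{Lupu} T. Lupu, \emph{An equivalence between gauge-twisted and topologically conditioned scalar Gaussian free fields}, preprint (2022).

\bibitem{Mallat} S. Mallat, \emph{A Wavelet Tour of Signal Processing: The Sparse Way}, 3rd ed., Academic Press, 2009.

\bibitem{MZ} S. Mallat and O. Zeitouni, \emph{A conjecture concerning optimality of the Karhunen--Lo\`eve basis in nonlinear reconstruction}, arXiv:1109.0489 (2011).

\bibitem{MP} A. W. Marshall and F. Proschan, \emph{An inequality for convex functions involving majorization}, J. Math. Anal. Appl. 12 (1965), 87--90.

\bibitem{Prekopa} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.

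\bibitem{Sidak} Z. \v{S}id\'ak, \emph{Rectangular confidence regions for the means of multivariate normal distributions}, J. Amer. Statist. Assoc. 62 (1967), 626--633.

\bibitem{Zhao} G. Zhao, \emph{Stochastic operator algebras: intrinsic cumulant geometry}, arXiv:2606.29292 (2026).

\end{thebibliography}

\end{document}
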